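\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\RR}{\mathbb{R}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{\textbf{Global stability of antithetic integral feedback for positive linear plants of any order}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\textbf{Abstract.} The antithetic integral controller regulates a biochemical network, the plant, by means of two species which annihilate each other. Its local stability is well understood, but its global stability has been established only for plants with one state. Here we treat stable positive linear plants of any order. Using a backstepping penalty, homogeneous of degree one, which resembles one designed for the sterile insect technique, we obtain a frequency criterion for global asymptotic stability. The criterion holds for every annihilation rate when the product of the loop gain and the mean response time is at most $1$, and the admissible product tends to the optimal value $\pi/2$ as annihilation becomes strong. For cascades of any length with strong annihilation, we prove that the equilibrium is globally asymptotically stable for all gains up to and including the first Hopf bifurcation. We also show that, at high gain, local stability does not imply global stability, already for the two-stage model of gene expression.

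\section{Introduction}

An integrator stores a signed quantity, whereas a cell only has nonnegative concentrations at its disposal. The antithetic controller of Briat, Gupta and Khammash \cite{BGK} stores the integral of the error as the difference between two species which annihilate each other. It has been built in living cells \cite{Aoki} and is a basic motif of synthetic biology. At equilibrium the output equals its set point whatever the parameters of the plant. This property is useful only if the trajectories reach the equilibrium.

For the deterministic model, convergence has mostly been studied by linearization. Local stability at low gain is proved in \cite{Briat} for stable positive linear plants. For a cascade of reactions and strong annihilation, the local stability limit is computed in \cite{Olsman}. Much less is known far from the equilibrium, as is stressed in \cite{OF}, where dominance theory is applied to the loop (see also the numerical study \cite{Agrawal}). For a two-stage plant, bounded trajectories have the Poincar\'e--Bendixson property \cite{MWS} and all trajectories are bounded \cite{WOS}, but these results do not exclude periodic orbits. Very recently, Jongeneel \cite{Jongeneel} proved global asymptotic stability for plants with a single state. To our knowledge, it has remained open for all plants of higher order, for which oscillations do occur. In particular, it was not known whether the local criteria describe the global dynamics.

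In this paper we give explicit conditions for global asymptotic stability which apply to every stable positive linear plant. For cascades with strong annihilation we then compare local and global stability. As the gain increases from zero, the two properties are lost at exactly the same value. At much higher gain local stability comes back, and we show that it can then coexist with a periodic orbit.

Our main tool resembles an idea of Agbo Bidi, Almeida and Coron \cite{ABC1,ABC2}. To stabilize mosquito populations with a nonnegative control, they replace the quadratic penalty of the backstepping method by a convex penalty which is homogeneous of degree one. We show that penalties of this type are dissipated by the annihilation reaction. We combine this with a frequency multiplier, as in Popov's criterion \cite{Popov} and in the low-gain theory of integral control with a static input nonlinearity \cite{FLR}. These classical results do not apply directly, because the nonlinearity of the antithetic controller has its own dynamics.

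Section~\ref{sec:model} presents the model, its local stability and the penalty. Section~\ref{sec:general} contains the global results for general plants (Theorems~\ref{th:freq}, \ref{th:pi2} and~\ref{th:factor}). Section~\ref{sec:cascade} is devoted to cascades (Theorems~\ref{th:sharp} and~\ref{th:counter}), and Section~\ref{sec:example} to the gene expression model. The more technical proofs are gathered in the appendices.

\section{ODE model for antithetic integral feedback}\label{sec:model}

Let $x\in[0,+\infty)^n$ be the state of the plant and let $z_1,z_2\geq0$ be the concentrations of the controller species. We denote by $k>0$ the actuation gain, $\mu>0$ the reference rate, $\theta>0$ the sensing rate and $\eta>0$ the annihilation rate. The closed-loop system is
\begin{equation}\label{eq:orig}
\dot x=Ax+kz_1b,\qquad \dot z_1=\mu-\eta z_1z_2,\qquad \dot z_2=\theta c^Tx-\eta z_1z_2 .
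\end{equation}
We always assume that $A$ is Hurwitz with nonnegative off-diagonal entries, that $b,c\in[0,+\infty)^n$, and that $g_0:=-c^TA^{-1}b>0$. Let us define
\begin{gather}
\alpha:=k\theta g_0\ \text{ (the loop gain)},\qquad \kappa:=\eta\mu,\qquad \beta:=\kappa/\alpha,\\
h(t):=\frac{c^Te^{tA}b}{g_0},\qquad G(s):=\int_0^{+\infty}e^{-st}h(t)\,dt,\qquad \tau:=\int_0^{+\infty}t\,h(t)\,dt .
\end{gather}
The function $h$ is a probability density, and $\tau$ is the mean response time of the plant. Changing $k$ changes $\alpha$ and leaves $\kappa$ and $G$ unchanged.

System \eqref{eq:orig} has a unique steady state, at which $z_1=z_1^*:=\mu/\alpha$ and $z_2=z_2^*:=\mu/\beta$. We set $u:=z_1/z_1^*$ and $v:=z_2/z_2^*$, and we divide $x$ by $kz_1^*$. With
\[
y:=c^Tx/g_0,\qquad p:=uv,
\]
the system becomes
\begin{equation}\label{eq:sys}
\dot x=Ax+ub,\qquad \dot u=\alpha(1-p),\qquad \dot v=\beta(y-p).
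\end{equation}
Its steady state $X^*$ is $(x,u,v)=(-A^{-1}b,1,1)$. We say that $X^*$ is globally asymptotically stable if it is Lyapunov stable and attracts every solution starting in $[0,+\infty)^{n+2}$.

The plant is called a \emph{cascade} if $n\geq2$ and, for some rates $k_j,\gamma_j>0$, it reads
\[
\dot x_1=kz_1-\gamma_1x_1,\qquad \dot x_j=k_jx_{j-1}-\gamma_jx_j\quad(2\leq j\leq n),\qquad c^Tx=x_n
\]
in the original variables. Then $G(s)=\prod_{j=1}^n\gamma_j/(s+\gamma_j)$, so that
\[
G(i\omega)=|G(i\omega)|e^{-i\phi(\omega)},\qquad \phi:=\sum_{j=1}^n\phi_j,\qquad \phi_j(\omega):=\arctan(\omega/\gamma_j).
\]
We define $\omega_c>0$ and $\alpha_c$ by
\begin{equation}\label{eq:alphac}
\phi(\omega_c)=\pi/2,\qquad \alpha_c:=\omega_c/|G(i\omega_c)|.
\end{equation}
On $[0,\omega_c]$ the function $\re G(i\omega)$ decreases from $1$ to $0$. Hence there is a unique $\omega_\kappa\in(0,\omega_c)$ such that $\re G(i\omega_\kappa)=\omega_\kappa^2/\kappa$. Let
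\begin{equation}\label{eq:sigmak}
\sigma_\kappa:=-\kappa\im G(i\omega_\kappa)/\omega_\kappa .
\end{equation}
The following theorem collects the facts on the linearized system which we need. They are of a standard kind (compare with \cite{Briat,Olsman}) and are proved in Appendix~\ref{app:local}.

\begin{theorem}\label{th:local}
Let $J$ be the Jacobian matrix of \eqref{eq:sys} at $X^*$.
\begin{enumerate}[label=(\roman*)]
\item For any plant, $J$ is Hurwitz if there is no $\omega>0$ such that
\begin{equation}\label{eq:cross}
\re G(i\omega)=\frac{\omega^2}{\kappa}\quad\text{and}\quad-\frac{\im G(i\omega)}{\omega}\geq\frac1\alpha+\frac1\beta .
\end{equation}
\item For a cascade, $J$ is Hurwitz if $\alpha+\beta>\sigma_\kappa$, and has an eigenvalue with positive real part if $\alpha+\beta<\sigma_\kappa$. If $\alpha+\beta=\sigma_\kappa$, then $\pm i\omega_\kappa$ are simple eigenvalues, which cross the imaginary axis transversally as $\alpha+\beta$ varies with $\kappa$ fixed, and the other eigenvalues have negative real parts.
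\end{enumerate}
\end{theorem}

As $\kappa\to+\infty$, one has $\omega_\kappa\to\omega_c$ and $\sigma_\kappa/\kappa\to1/\alpha_c$. So, for large $\kappa$, the equation $\alpha+\kappa/\alpha=\sigma_\kappa$ has two positive roots $\alpha_-<\alpha_+$, and
\begin{equation}\label{eq:alphapm}
\alpha_-\alpha_+=\kappa,\qquad\lim_{\kappa\to+\infty}\alpha_-=\alpha_c .
\end{equation}
The steady state is locally exponentially stable for $\alpha<\alpha_-$ and for $\alpha>\alpha_+$, and unstable for $\alpha_-<\alpha<\alpha_+$.

We now introduce our penalty and compare it with that of \cite{ABC1,ABC2}. In these papers the density $M_s$ of sterile males has to follow a multiple $\theta M$ of the density of wild males, and the gap is measured by $(\theta M-M_s)^2/(\theta M+M_s)$. In \eqref{eq:sys} the variable $v$ acts as a virtual control for $u$, and it holds $u$ at rest when $v=1/u$. We therefore penalize the gap between $v$ and $1/u$ by
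\begin{equation}\label{eq:penalty}
P_\chi(u,v):=\frac{\chi(uv)}{u},
\end{equation}
where $\chi$ is convex and $\chi(1)=\chi'(1)=0$. As a function of $(1/u,v)$, it is convex and homogeneous of degree one; it is the integrand of a Csisz\'ar divergence \cite{Csiszar}. The choice $\chi(p)=(p-1)^2/(p+1)$ gives back the penalty of \cite{ABC1,ABC2}. Because of the homogeneity, $\partial P_\chi/\partial v$ depends on $p$ alone. This will let us compare the annihilation flux $p$ with the output $y$ uniformly in $\eta$.

\section{Antithetic feedback for general positive plants}\label{sec:general}

\subsection{Boundedness and stationary regimes}

Let us fix $T>0$ such that $\int_0^Th\geq1/2$, and let
\begin{equation}\label{eq:U}
U:=2+2\alpha T+\frac{2}{\beta T}.
\end{equation}
A set is called invariant if it is invariant for both positive and negative times. Boundedness of antithetic loops is due to Wafi, de Oliveira and Sontag \cite{WOS}. We need it for our class of plants, with a bound which is uniform for large $\beta$. So we prove the following version in Appendix~\ref{app:bounds}.

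\begin{theorem}\label{th:bounds}
Every solution of \eqref{eq:sys} starting in $[0,+\infty)^{n+2}$ is defined and bounded on $[0,+\infty)$ and stays in this set. On every compact invariant subset of $[0,+\infty)^{n+2}$, the functions $u$, $y$ and $p$ take their values in $(0,U]$.
\end{theorem}

We use the penalty through its averages. This avoids constructing the part of a Lyapunov function which is attached to the plant. Let $\Phi_t$ be the flow of \eqref{eq:sys}.

\begin{definition}
A \emph{stationary regime} is a $\Phi$-invariant Borel probability measure whose support $K$ is a compact invariant subset of $[0,+\infty)^{n+2}$. The integral of $f$ with respect to this measure is denoted by $\av f$. The regime is \emph{trivial} if $K=\{X^*\}$.
\end{definition}

The time average along a periodic orbit is an example. In any stationary regime,
\begin{equation}\label{eq:zero}
\av{\dot f}=0
\end{equation}
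whenever $f$ and its derivative $\dot f$ along the flow are continuous on $K$. Moreover, since $A$ is Hurwitz,
\begin{equation}\label{eq:conv}
x=\int_0^{+\infty}e^{rA}b\,(u\circ\Phi_{-r})\,dr,\qquad y=\int_0^{+\infty}h(r)\,(u\circ\Phi_{-r})\,dr\qquad\text{on }K .
\end{equation}
Using \eqref{eq:conv} and applying \eqref{eq:zero} to $u$, $v$ and $u^2$, we get
\begin{equation}\label{eq:means}
\av p=\av y=\av u=\av{up}=1 .
\end{equation}

\begin{lemma}\label{lem:reduce}
A stationary regime in which $\dot u\equiv0$ on $K$ is trivial. If $X^*$ is locally asymptotically stable and all stationary regimes are trivial, then $X^*$ is globally asymptotically stable.
\end{lemma}

\begin{proof}
If $\dot u\equiv0$, then $u$, $v=1/u$ and, by \eqref{eq:conv}, $x$ are constant along each orbit in $K$. So $K$ consists of steady states and $K=\{X^*\}$. By Theorem~\ref{th:bounds}, the omega-limit set of any solution is nonempty, compact and invariant. By the Krylov--Bogolyubov theorem it contains the support of a stationary regime. If this regime is trivial, the solution enters every neighborhood of $X^*$, and it converges by local asymptotic stability.
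\end{proof}

\subsection{Dissipation of the homogeneous penalty}

Let $w:=u-1$. By Bochner's theorem, each stationary regime has a finite symmetric spectral measure $\varrho$ on $\RR$ such that
\[
\mathcal C(t):=\av{w\,(w\circ\Phi_t)}=\int_\RR e^{i\omega t}\,d\varrho(\omega).
\]
The function $\mathcal C$ is smooth. From \eqref{eq:conv}, $\av{(y-1)w}=\int_0^{+\infty}h\,\mathcal C$ and $\av{(y-1)\dot u}=\int_0^{+\infty}h\,\mathcal C'$. Hence
\begin{equation}\label{eq:spec}
\begin{gathered}
\av{\dot u^2}=\int\omega^2\,d\varrho,\qquad\av{(y-1)w}=\int\re G(i\omega)\,d\varrho,\\
\av{(y-1)\dot u}=\int\omega\im G(i\omega)\,d\varrho .
\end{gathered}
\end{equation}
For $\lambda\geq0$, let us define
\begin{equation}\label{eq:F}
F_\lambda(\omega):=-\frac{\lambda\re G(i\omega)+\omega\im G(i\omega)}{\omega^2},\qquad\Gamma(\lambda):=\sup_{\omega>0}F_\lambda(\omega).
\end{equation}
The function $\omega^2F_\lambda(\omega)$ is even, and we extend it by continuity at $\omega=0$.

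\begin{proposition}\label{prop:penalty}
The following properties hold in every stationary regime.
\begin{enumerate}[label=(\roman*)]
\item $\av{\chi(p)}\leq\av{\chi(y)}$ for every convex function $\chi\in C^2((0,+\infty))$.
\item For every $\lambda\geq0$, with $m:=\lambda/\alpha$,
\begin{equation}\label{eq:main}
\int\omega^2\Big(\frac1\alpha-F_\lambda(\omega)\Big)d\varrho+\frac1\beta\av{\dot u^2\Big(\frac{1+p}{2u^2}-\frac mu\Big)}=0 .
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq:means}, subtracting an affine function from $\chi$ does not affect (i). So we may assume that $\chi(1)=\chi'(1)=0$. Since
\begin{equation}\label{eq:pdot}
\dot p=\alpha v(1-p)+\beta u(y-p),
\end{equation}
the penalty \eqref{eq:penalty} satisfies
\begin{equation}\label{eq:Pdot}
\dot P_\chi=\beta\chi'(p)(y-p)-\alpha\,\frac{(p-1)\big(p\chi'(p)-\chi(p)\big)}{u^2}.
\end{equation}
Now $p\chi'(p)-\chi(p)=\int_1^pr\chi''(r)\,dr$ has the sign of $p-1$. Averaging \eqref{eq:Pdot}, we get $\av{\chi'(p)(y-p)}\geq0$. Together with $\chi(y)-\chi(p)\geq\chi'(p)(y-p)$, this gives (i).

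We next average \eqref{eq:Pdot} for $\chi(p)=(p-1)^2/2$. Using $p-1=-\dot u/\alpha$, we obtain
\begin{equation}\label{eq:id1}
\av{(y-1)\dot u}+\frac1\alpha\av{\dot u^2}+\frac1\beta\av{\dot u^2\,\frac{1+p}{2u^2}}=0 .
\end{equation}
Finally, averaging \eqref{eq:pdot} gives $\av{v\dot u}+\beta\av{u(y-p)}=0$. Since $v=(1-\dot u/\alpha)/u$ and $\av{\dot u/u}=0$, one has $\av{v\dot u}=-\av{\dot u^2/u}/\alpha$. With \eqref{eq:means}, this leads to
\begin{equation}\label{eq:id2}
\av{(y-1)w}-\frac1{\alpha\beta}\av{\frac{\dot u^2}{u}}=0 .
\end{equation}
Adding $\lambda$ times \eqref{eq:id2} to \eqref{eq:id1} and using \eqref{eq:spec}, we get \eqref{eq:main}.
\end{proof}

\subsection{Global asymptotic stability}

The term $1/u^2$ produced by the penalty in \eqref{eq:main} controls the singular term $m/u$. This yields the following frequency criterion.

\begin{theorem}\label{th:freq}
Assume that, for some $\lambda\geq0$,
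\begin{equation}\label{eq:crit}
\alpha\,\Gamma(\lambda)+\frac{\lambda^2}{2\kappa}\leq1 .
\end{equation}
Then $X^*$ is locally exponentially stable and globally asymptotically stable.
\end{theorem}

\begin{proof}
With $m=\lambda/\alpha$, condition \eqref{eq:crit} reads $\Gamma(\lambda)\leq1/\alpha-m^2/(2\beta)$. If $\re G(i\omega)=\omega^2/\kappa$, then
\[
-\frac{\im G(i\omega)}{\omega}=F_\lambda(\omega)+\frac m\beta\leq\frac1\alpha+\frac{m-m^2/2}{\beta}<\frac1\alpha+\frac1\beta .
\]
So $J$ is Hurwitz by Theorem~\ref{th:local}~(i). In a stationary regime, the integral in \eqref{eq:main} is at least $m^2\av{\dot u^2}/(2\beta)$. Hence
\[
\av{\dot u^2\Big(\frac{p}{u^2}+\Big(\frac1u-m\Big)^2\Big)}\leq0 .
\]
Since $p>0$ on $K$, this forces $\dot u\equiv0$. Lemma~\ref{lem:reduce} concludes the proof of Theorem~\ref{th:freq}.
\end{proof}

The positivity of $h$ turns \eqref{eq:crit} into a condition which involves the plant only through $\tau$.

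\begin{theorem}\label{th:pi2}
For any plant, $X^*$ is globally asymptotically stable if
\begin{equation}\label{eq:pi2}
\alpha\tau\leq\max\Big\{1,\ \frac\pi2\Big(1-\frac{1}{2\kappa\tau^2}\Big)\Big\}.
\end{equation}
The constant $\pi/2$ cannot be replaced by a larger one.
\end{theorem}

\begin{proof}
Rescaling time, we may assume that $\tau=1$. By Theorem~\ref{th:freq}, it suffices to check that $\Gamma(0)\leq1$ and $\Gamma(1)\leq2/\pi$. The first bound follows from $\sin(\omega r)\leq\omega r$.

For the second one, fix $\omega>0$ and let $f(t):=\cos t-\omega\sin t+t$. The derivative $f'(t)=1-\sin t-\omega\cos t$ has two simple zeros per period, and $f'(\pi/2)=0<f''(\pi/2)$. So the local minima of $f$ are the points of $\pi/2+2\pi\mathbb Z$, and $f\geq\min\{1,\pi/2-\omega\}$ on $[0,+\infty)$. Integrating $f(\omega r)$ against $h(r)\,dr$, we get
\[
\re G(i\omega)+\omega\im G(i\omega)\geq\min\Big\{1-\omega,\ \frac\pi2-2\omega\Big\}\geq-\frac{2\omega^2}{\pi}.
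\]
The last inequality holds because $\pi<8$ and $(\omega-\pi/2)^2\geq0$. This proves that $\Gamma(1)\leq2/\pi$.

For the cascade with $\gamma_1=\dots=\gamma_n=n$, one has $\tau=1$ and
\[
\alpha_c=\frac{n\tan(\pi/(2n))}{\cos^n(\pi/(2n))}\longrightarrow\frac\pi2\quad\text{as }n\to+\infty .
\]
Hence, given $\alpha>\pi/2$, we have $\alpha>\alpha_c$ for some $n$. By \eqref{eq:alphapm}, $X^*$ is then unstable for all large $\kappa$.
\end{proof}

The constant $\pi/2$ is the one which governs linear scalar equations with a distributed delay of given mean \cite{BC}.

Our next theorem shows that the slowest stage of a plant does not count, whatever the annihilation rate. It uses part (i) of Proposition~\ref{prop:penalty}.

\begin{theorem}\label{th:factor}
Assume that $G=G_1G_2$, where $G_1(s)=\sum_j\pi_ja_j/(s+a_j)$ is a finite convex combination with $a_j>0$, and $G_2$ is the Laplace transform of a probability measure $h_2$ on $[0,+\infty)$ with mean $\tau_2\geq0$. If
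\begin{equation}\label{eq:half}
\alpha\tau_2\leq1/2,
\end{equation}
then $X^*$ is globally asymptotically stable for every $\kappa>0$.
\end{theorem}

\begin{proof}
Assume that \eqref{eq:cross} holds for some $\omega>0$, and evaluate all transfer functions at $i\omega$. Then $|G|>\omega/\alpha$ and $|G|^2\geq4\omega^2/\kappa=4\re G$, so that $\re(1/G)\leq1/4$. On the other hand, $G_1$ lies in the closed disc with diameter $[0,1]$, so that $\re(1/G_1)\geq1$, and $|1-G_2|\leq\omega\tau_2$. Therefore
\[
\re\frac1G=\re\frac1{G_1}+\re\frac{1-G_2}{G}\geq1-\alpha\tau_2\geq\frac12,
\]
a contradiction. Hence $J$ is Hurwitz.

Let us consider a stationary regime. From \eqref{eq:zero} applied to $\ln v$, we get $\av{y/v}=\av u=1$. With \eqref{eq:means} and the Cauchy--Schwarz inequality, this gives
\begin{equation}\label{eq:sqrt}
\av{u\sqrt y}\leq\av{up}^{1/2}\av{y/v}^{1/2}=1 .
\end{equation}
(The functions $u^2$ and $\ln v$ behind \eqref{eq:sqrt} are those which appear in the Lyapunov function of \cite{Jongeneel}.) Let
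\[
q:=\int(u\circ\Phi_{-r})\,h_2(dr),\qquad y_j:=\int_0^{+\infty}a_je^{-a_jr}(q\circ\Phi_{-r})\,dr .
\]
Then $y=\sum_j\pi_jy_j$ and $\dot y_j=a_j(q-y_j)$, so that $\langle q\sqrt{y_j}\rangle=\langle y_j^{3/2}\rangle$. Applying Jensen's inequality twice, we get $\av{q\sqrt y}\geq\av{y^{3/2}}$. Next, with $H(r):=h_2((r,+\infty))$, whose integral is $\tau_2$,
\[
q-u=\alpha\int_0^{+\infty}H(r)\,(p\circ\Phi_{-r}-1)\,dr .
\]
By H\"older's inequality and Proposition~\ref{prop:penalty}~(i),
\[
\av{(p\circ\Phi_{-r})\sqrt y}\leq\av{p^{3/2}}^{2/3}\av{y^{3/2}}^{1/3}\leq\av{y^{3/2}} .
\]
Combining these facts with \eqref{eq:sqrt} and \eqref{eq:half}, and noting that $\av{\sqrt y}\leq1\leq\av{y^{3/2}}$, we obtain
\[
\av{y^{3/2}}-1\leq\av{(q-u)\sqrt y}\leq\tfrac12\av{y^{3/2}-\sqrt y}.
\]
Since $\av y=1$, this means that $\av{\sqrt y\,(\sqrt y-1)^2}\leq0$, and so $y\equiv1$ on $K$. Proposition~\ref{prop:penalty}~(i) with $\chi(p)=(p-1)^2$ then gives $p\equiv1$, that is $\dot u\equiv0$. Lemma~\ref{lem:reduce} concludes the proof of Theorem~\ref{th:factor}.
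\end{proof}

\begin{remark}
For $G_2=1$ there is no condition on the parameters. This case contains the theorem of \cite{Jongeneel}, where $G_1$ has one term. It also contains all the plants with $A=A^T$ and $c=b$, such as diffusion with degradation on a graph, actuated and measured at the same place.
\end{remark}

\begin{remark}
For a cascade with $\gamma_1=\min_j\gamma_j$, one can take $\tau_2=\sum_{j\geq2}1/\gamma_j$. Condition \eqref{eq:half} is then optimal up to a factor $8$ among the conditions independent of $\kappa$, because $\alpha_c\tau_2\leq4$. Indeed, at $\omega=\omega_c$, let $S:=\sum_{j\geq2}\phi_j<\pi/2$. For $j\geq2$ one has $\phi_j\leq\pi/4$, hence $\tan\phi_j\leq4\phi_j/\pi$ and $\cos\phi_j\geq2^{-2\phi_j/\pi}$. Also $\cos\phi_1=\sin S\geq2S/\pi$. Thus $\alpha_c\tau_2=\sum_{j\geq2}\tan\phi_j\big/\prod_{j\geq1}\cos\phi_j\leq4$.
\end{remark}

\section{Antithetic feedback for cascades}\label{sec:cascade}

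In this section the plant is a cascade, with $n\geq2$ and $\gamma_1,\dots,\gamma_n$ fixed.

\subsection{Global stability up to the first Hopf bifurcation}

Our main result is that, for strong annihilation, the first loss of local stability is also the first loss of global stability.

\begin{theorem}\label{th:sharp}
There exists $\kappa_0>0$, depending only on $\gamma_1,\dots,\gamma_n$, such that the following holds for every $\kappa\geq\kappa_0$. The steady state $X^*$ is globally asymptotically stable for every $\alpha\in(0,\alpha_-]$, and it is unstable for every $\alpha\in(\alpha_-,\alpha_+)$.
\end{theorem}

The proof requires a multiplier $\lambda$ for which nothing is lost at the level of the linearized system. Let
\begin{equation}\label{eq:lambdac}
\lambda_c:=\omega_c\,\frac{1+\sum_{j=1}^n\sin^2\phi_j(\omega_c)}{\sum_{j=1}^n\sin\phi_j(\omega_c)\cos\phi_j(\omega_c)} .
\end{equation}
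The next lemma is proved in Appendix~\ref{app:mult}.

\begin{lemma}\label{lem:mult}
One has $\Gamma(\lambda_c)=1/\alpha_c$ and $0<\lambda_c<2\alpha_c$. Moreover, there exist $c_0>0$ and, for large $\kappa$, numbers $\lambda_\kappa>0$ tending to $\lambda_c$ as $\kappa\to+\infty$, such that
\begin{equation}\label{eq:gap}
\omega^2\big(F_{\lambda_\kappa}(\omega_\kappa)-F_{\lambda_\kappa}(\omega)\big)\geq c_0\,\frac{(\omega^2-\omega_\kappa^2)^2}{1+\omega^2}\qquad\forall\omega\in\RR .
\end{equation}
\end{lemma}

By this lemma and Theorem~\ref{th:freq}, for every $\kappa>0$,
\begin{equation}\label{eq:explicit}
X^*\text{ is globally asymptotically stable if }\ \alpha\leq\alpha_c\Big(1-\frac{\lambda_c^2}{2\kappa}\Big).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:sharp}]
The instability is given by Theorem~\ref{th:local}. In view of \eqref{eq:explicit}, it remains to deal with
\begin{equation}\label{eq:window}
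\alpha_c\Big(1-\frac{\lambda_c^2}{2\kappa}\Big)<\alpha\leq\alpha_- .
\end{equation}
We take $\lambda:=\lambda_\kappa$ and write $\Omega:=\omega_\kappa$. By \eqref{eq:alphapm} and Lemma~\ref{lem:mult}, for $\kappa$ large enough, every $\alpha$ satisfying \eqref{eq:window} is such that
\[
\frac{\alpha_c}2\leq\alpha\leq2\alpha_c,\qquad\beta\geq1,\qquad0<m=\frac\lambda\alpha\leq2,\qquad\frac{\omega_c}2\leq\Omega\leq\omega_c .
\]
In this proof $C$, $C_1$ and $c_1$ denote positive constants which depend only on $\gamma_1,\dots,\gamma_n$. In particular $U\leq C$ by \eqref{eq:U}. We consider a stationary regime and prove that it is trivial.

\textbf{$\bullet$ The regime is close to a harmonic oscillation.} Since $\alpha\leq\alpha_-$, one has $\alpha+\beta\geq\sigma_\kappa$. By the definitions of $\omega_\kappa$ and $\sigma_\kappa$, this reads
\[
\frac1\alpha+\frac1\beta\geq\frac{\sigma_\kappa}{\kappa}=F_\lambda(\Omega)+\frac m\beta .
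\]
From \eqref{eq:spec}, \eqref{eq:main} and \eqref{eq:gap}, we get
\begin{equation}\label{eq:step1}
c_0\beta\int\frac{(\omega^2-\Omega^2)^2}{1+\omega^2}\,d\varrho+\mathcal N\leq0,\qquad\mathcal N:=\av{\dot u^2\Big(\frac{1+p}{2u^2}-\frac mu-1+m\Big)}.
\end{equation}
Let us define on $K$
\[
\bar w:=\int_0^{+\infty}e^{-r}(w\circ\Phi_{-r})\,dr,\qquad\xi:=w-(1+\Omega^2)\bar w,\qquad\zeta:=\dot w-\xi .
\]
Since $\dot{\bar w}=w-\bar w$, one has
\begin{equation}\label{eq:osc}
\dot w=\xi+\zeta,\qquad\dot\xi=-\Omega^2w+\zeta .
\end{equation}
The function $\zeta$ is obtained from $w$ through the filter $(s^2+\Omega^2)/(1+s)$. So the integral in \eqref{eq:step1} is equal to $\av{\zeta^2}$, and
\begin{equation}\label{eq:step1b}
c_0\beta\av{\zeta^2}+\mathcal N\leq0 .
\end{equation}
By Theorem~\ref{th:bounds}, $|w|+|\dot w|+|\xi|+|\zeta|\leq C$ on $K$.

\textbf{$\bullet$ Lower bound of $\mathcal N$.} One has $(1+p)/2=1-\dot w/(2\alpha)$ and
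\[
\frac1{u^2}-\frac mu-1+m=-(2-m)w+w^2\,\frac{1+(2-m)u}{u^2}.
\]
Since $0<m\leq2$, it follows that
\[
\mathcal N\geq\av{\frac{\dot w^2w^2}{u^2}}-2\left|\av{\dot w^2w}\right|-\frac1{2\alpha}\av{\frac{\dot w^3}{u^2}}.
\]
Let $\vartheta:=\min\{u^{-2},16\}$. The nonnegative function $u^{-2}-\vartheta$ vanishes unless $u<1/4$, in which case $w^2\geq9/16$. As $\dot w\leq\alpha$, we get
\[
\frac{\dot w^3}{2\alpha}\big(u^{-2}-\vartheta\big)\leq\frac89\,\frac{\dot w^2w^2}{u^2}.
\]
Therefore
\begin{equation}\label{eq:step2}
\mathcal N\geq\frac{1}{9U^2}\av{\dot w^2w^2}-2\left|\av{\dot w^2w}\right|-\frac1{2\alpha}\left|\av{\vartheta\dot w^3}\right| .
\end{equation}

\textbf{$\bullet$ Upper bound of the cubic terms.} These terms would vanish on a harmonic oscillation. Let
\[
Q:=w^2+\xi^2,\qquad\mathcal E:=\av{\zeta^2}+\av{|\zeta|Q}.
\]
From \eqref{eq:osc} and \eqref{eq:zero} applied to $\xi^3$, we get $\Omega^2\av{\xi^2w}=\av{\xi^2\zeta}$. Since $\dot w^2w=\xi^2w+2\zeta\xi w+\zeta^2w$, this gives
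\begin{equation}\label{eq:cub1}
\left|\av{\dot w^2w}\right|\leq C\mathcal E .
\end{equation}
Let $\Theta:=\int_1^u\min\{r^{-2},16\}\,dr$, so that $\dot\Theta=\vartheta\dot w$ and $|\Theta|\leq16|w|$. The product $w\Theta\dot w$ is the derivative along the flow of a function of $u$. Hence $\av{w\Theta\xi}=-\av{w\Theta\zeta}$. Applying \eqref{eq:zero} to $\xi^2\Theta$, we then obtain
\[
\av{\vartheta\xi^2\dot w}=-2\av{\zeta\xi\Theta}-2\Omega^2\av{\zeta w\Theta}.
\]
Since $\dot w^3-\xi^2\dot w=\zeta(\xi+\zeta)(2\xi+\zeta)$, this gives
\begin{equation}\label{eq:cub2}
\left|\av{\vartheta\dot w^3}\right|\leq C\mathcal E .
\end{equation}

\textbf{$\bullet$ Lower bound of the quartic term.} Applying \eqref{eq:zero} to $\xi w^3$ and to $\xi^3w$, we get
\begin{align*}
\Omega^2\av{w^4}&=3\av{\xi^2w^2}+\av{\zeta(w^3+3\xi w^2)},\\
\av{\xi^4}&=3\Omega^2\av{\xi^2w^2}-\av{\zeta(\xi^3+3\xi^2w)}.
\end{align*}
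Together with $\xi^2\leq2\dot w^2+2\zeta^2$, these identities imply that
\begin{equation}\label{eq:quart}
\av{Q^2}\leq C\av{\dot w^2w^2}+C\mathcal E .
\end{equation}

\textbf{$\bullet$ Conclusion.} From \eqref{eq:step2}--\eqref{eq:quart} and Young's inequality,
\[
\mathcal N\geq2c_1\av{Q^2}-C\mathcal E\geq c_1\av{Q^2}-C_1\av{\zeta^2}.
\]
With \eqref{eq:step1b}, this leads to
\[
(c_0\beta-C_1)\av{\zeta^2}+c_1\av{Q^2}\leq0 .
\]
Since $\beta\geq\kappa/(2\alpha_c)$, for $\kappa$ large enough we get $w\equiv0$ on $K$, and the regime is trivial. By Theorem~\ref{th:local} and Lemma~\ref{lem:reduce}, $X^*$ is globally asymptotically stable for $\alpha<\alpha_-$.

It remains to check that $X^*$ is locally asymptotically stable for $\alpha=\alpha_-$. By Theorem~\ref{th:local}~(ii), for $\alpha$ close to $\alpha_-$ there is a two-dimensional local center manifold, on which the flow turns around $X^*$. Let $\mathcal P_\alpha$ be the return map to a half-line issued from $X^*$ in this manifold. It is defined on a fixed interval $(0,r_0]$ and depends continuously on $\alpha$. For $\alpha\leq\alpha_-$ it has no fixed point, since a periodic orbit carries a nontrivial stationary regime. For $\alpha<\alpha_-$ one has $\mathcal P_\alpha(r)<r$ for small $r$, hence on $(0,r_0]$. Letting $\alpha\to\alpha_-$, we get $\mathcal P_{\alpha_-}(r)\leq r$, and the inequality is strict because there is no fixed point. So $X^*$ is asymptotically stable in the center manifold. As the other eigenvalues have negative real parts, it is asymptotically stable for \eqref{eq:sys}, by the reduction principle \cite[Chapter~1]{Carr}. This concludes the proof of Theorem~\ref{th:sharp}.
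\end{proof}

\subsection{Failure of global stability at high gain}

The eigenvalues of $J$ are unchanged when $\alpha$ and $\beta$ are exchanged. The linearized system therefore cannot distinguish the range $\alpha>\alpha_+$ from the range $\alpha<\alpha_-$. Our last theorem, whose proof is given in Appendix~\ref{app:hopf}, shows that the nonlinear system does.

\begin{theorem}\label{th:counter}
Assume that $n=2$ and $\gamma_1\neq\gamma_2$. For every large enough $\kappa$, there exists $\delta>0$ such that, for every $\alpha\in(\alpha_+,\alpha_++\delta)$, the steady state $X^*$ is locally exponentially stable and \eqref{eq:sys} has a nonconstant positive periodic solution.
\end{theorem}

\begin{remark}
For $\gamma_1=\gamma_2$ the coefficient computed in Appendix~\ref{app:hopf} tends to zero as $\kappa\to+\infty$, and our proof gives no conclusion.
\end{remark}

\section{The gene expression model}\label{sec:example}

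For $n=2$, the species $x_1$ and $x_2$ are a messenger RNA and its protein, and \eqref{eq:orig} is the four-dimensional model of \cite{BGK,Olsman,MWS}. One has
\[
\alpha=\frac{kk_2\theta}{\gamma_1\gamma_2},\qquad\omega_c=\sqrt{\gamma_1\gamma_2},\qquad\alpha_c=\lambda_c=\gamma_1+\gamma_2 .
\]
For $\gamma_1=\gamma_2$, the inequality $\alpha<\alpha_c$ is the local criterion of \cite{Olsman}. By Theorem~\ref{th:factor} and \eqref{eq:explicit}, the equilibrium is globally asymptotically stable as soon as
\begin{equation}\label{eq:gene}
\frac{kk_2\theta}{\gamma_1\gamma_2}\leq\max\Big\{\frac{\gamma_1}2,\ \frac{\gamma_2}2,\ (\gamma_1+\gamma_2)\Big(1-\frac{(\gamma_1+\gamma_2)^2}{2\eta\mu}\Big)\Big\}.
\end{equation}
By the Routh--Hurwitz criterion, $\sigma_\kappa$ is the positive root $\sigma$ of
\[
(\gamma_1+\gamma_2)\,\sigma(\sigma+\gamma_1)(\sigma+\gamma_2)=\kappa\,(\sigma+\gamma_1+\gamma_2)^2 .
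\]
Table~\ref{tab} evaluates these formulas. The explicit bound \eqref{eq:gene} already covers most of the interval $(0,\alpha_-)$ for moderate values of $\kappa$.

\begin{table}[ht]
\centering
\begin{tabular}{cccc}
\toprule
$\kappa=\eta\mu$ & Right-hand side of \eqref{eq:gene} & $\alpha_-$ & $\alpha_+$\\
\midrule
$30$ & $2.55$ & $3.35$ & $8.96$\\
$100$ & $2.865$ & $3.03$ & $33.03$\\
$1000$ & $2.9865$ & $3.00$ & $333.30$\\
\bottomrule
\end{tabular}
\caption{Explicit bound for global stability and Hopf values (rounded), for $\gamma_1=1$ and $\gamma_2=2$.}\label{tab}
\end{table}

\section{Conclusion and perspectives}

A penalty which is homogeneous of degree one gives two pieces of information on the antithetic controller: a comparison between the annihilation flux and the output, and an exact identity in the frequency domain. In Section~\ref{sec:general} they led to explicit conditions of global stability for all stable positive linear plants. In Section~\ref{sec:cascade} we found, for cascades with strong annihilation, the exact gain at which global stability is first lost. We also saw that the linearized system can be misleading at high gain.

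We have not computed $\kappa_0$, and for moderate $\kappa$ our conditions are only sufficient. We do not know whether $\alpha\leq\alpha_c$ implies global stability of a cascade for every $\kappa$. Another natural question is the extension to nonlinear or spatially distributed plants, since \eqref{eq:Pdot} involves the controller only. Finally, the dilution of the controller species and the stochastic model of \cite{BGK} are not covered here.

\appendix

\section{Proof of Theorem~\ref{th:local}}\label{app:local}

Let $\sigma:=\alpha+\beta$. The characteristic polynomial of $J$ is
\[
\det(sI-A)\,\Pi_\sigma(s),\qquad\Pi_\sigma(s):=s^2+\sigma s+\kappa G(s).
\]
One has $\Pi_\sigma(0)\neq0$. For $\omega>0$, $\Pi_\sigma(i\omega)=0$ if and only if
\begin{equation}\label{eq:imag}
\kappa G(i\omega)=\omega^2-i\sigma\omega .
\end{equation}

Let us prove (i). By assumption, $\Pi_{\sigma'}$ has no zero on the imaginary axis for any $\sigma'\geq\sigma$. So the number of its zeros in $\{\re s\geq0\}$ does not depend on $\sigma'\geq\sigma$. In this half-plane $|G|\leq1$, and a zero satisfies $|s|\leq\kappa/\sigma'$. As $G(0)=1$, for large $\sigma'$ the relation $s=-\kappa G(s)/(s+\sigma')$ then gives $\re s<0$. Hence this number is $0$.

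Let us prove (ii). If \eqref{eq:imag} holds with $\omega\leq\omega_c$, then $(\omega,\sigma)=(\omega_\kappa,\sigma_\kappa)$. If it holds with $\omega>\omega_c$, then, since $|G(i\omega)|/\omega$ is decreasing,
\[
\sqrt{\omega^2+\sigma^2}=\frac{\kappa|G(i\omega)|}{\omega}<\frac{\kappa|G(i\omega_\kappa)|}{\omega_\kappa}=\sqrt{\omega_\kappa^2+\sigma_\kappa^2},
\]
and so $\sigma<\sigma_\kappa$. By the argument used for (i), $J$ is Hurwitz for $\sigma>\sigma_\kappa$. For $\sigma=\sigma_\kappa$ the only imaginary eigenvalues are $\pm i\omega_\kappa$, and by continuity no eigenvalue has a positive real part.

At a zero $s=i\omega$ of $\Pi_\sigma$, one has
\[
\frac{\Pi_\sigma'(s)}{s}=2+\frac\sigma s+\sum_{j=1}^n\frac{s+\sigma}{s+\gamma_j},
\]
whose real part is positive. So this zero is simple, and $ds/d\sigma=-s/\Pi_\sigma'(s)$ has a negative real part. Thus, as $\sigma$ decreases, eigenvalues can only cross the imaginary axis from left to right, and they do so transversally. A crossing occurs at $\sigma_\kappa$, which concludes the proof of Theorem~\ref{th:local}.\hfill\qedsymbol

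\section{Proof of Theorem~\ref{th:bounds}}\label{app:bounds}

The set $[0,+\infty)^{n+2}$ is positively invariant. Since $\dot u\leq\alpha$, $\dot v\leq\beta y$ and the plant is linear, the solutions are global. We use the integrator variable
\[
z:=\frac u\alpha-\frac v\beta,\qquad\dot z=1-y .
\]

\textbf{$\bullet$ Upper bound of $u$.} Consider a nonnegative solution on $[t-2T,t]$ such that $\dot u(t)\geq0$ and $L:=u(t)\geq u(t-T)$. We claim that $L\leq U$. Assume that $L>U$. As $\dot u\leq\alpha$, one has $u\geq L-2\alpha T$ on $[t-2T,t]$. By the choice of $T$, this gives $y\geq L/2-\alpha T$ on $[t-T,t]$. Moreover $v(t)\leq1/L$, because $\dot u(t)\geq0$. Hence
\[
-\frac1{\beta L}\leq z(t)-z(t-T)\leq-T\Big(\frac L2-1-\alpha T\Big)<-\frac1\beta,
\]
which contradicts $L>1$. Applying the claim at the times when $u$ reaches its running maximum, we get $u\leq\max\{U,\max_{[0,2T]}u\}$. So $x$ and $y$ are bounded too.

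\textbf{$\bullet$ Upper bound of $v$.} If $v$ is unbounded, there are times $t_j\to+\infty$ such that $v(t_j)=\max_{[0,t_j]}v\to+\infty$. Since $\dot v$ is bounded from above, $v(t_j+\cdot)\to+\infty$ locally uniformly on $(-\infty,0]$. The equation for $u$ and the bound on $u$ then give $u(t_j+\cdot)\to0$ locally uniformly on $(-\infty,0]$. The same holds for $y$, because $x$ is bounded and $A$ is Hurwitz. Hence $z(t_j)-z(t_j-1)\to1$. But $z(t_j)-z(t_j-1)\leq u(t_j)/\alpha\to0$, a contradiction.

\textbf{$\bullet$ Compact invariant sets.} Let $K\subset[0,+\infty)^{n+2}$ be compact and invariant. The claim, applied at a point where $u$ is maximal on $K$, gives $u\leq U$. If $u=0$ at a point of $K$, then $\dot u>0$ there and the backward orbit leaves $[0,+\infty)^{n+2}$. So $u>0$ on $K$. Formula \eqref{eq:conv} gives $0<y\leq U$, and then $v>0$ by the same argument as for $u$. At a point where $p$ is maximal on $K$, one has $\dot p=0$, and \eqref{eq:pdot} gives $p\leq\max\{1,y\}\leq U$. This concludes the proof of Theorem~\ref{th:bounds}.\hfill\qedsymbol

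\section{Proof of Lemma~\ref{lem:mult}}\label{app:mult}

Let $\phi_0(\omega):=\arctan(\omega/\lambda_c)$. For $0\leq j\leq n$, let $S_j:=\sin\phi_j$ and $C_j:=\cos\phi_j$. With $D:=\omega\,d/d\omega$, one has $D\phi_j=S_jC_j$.

\textbf{$\bullet$ The maximum of $F_{\lambda_c}$.} We write $F_{\lambda_c}=\rho\sin\psi$, where
\[
\rho:=\frac{|G(i\omega)|\sqrt{\omega^2+\lambda_c^2}}{\omega^2},\qquad\psi:=\sum_{j=0}^n\phi_j-\frac\pi2 .
\]
The function $\psi$ increases from $-\pi/2$ to $n\pi/2$, and
\[
D\rho=-a\rho,\qquad a:=1+C_0^2+\sum_{j=1}^nS_j^2 .
\]
Let $0<\omega_0<\omega_1$ be defined by $\psi(\omega_0)=0$ and $\psi(\omega_1)=\pi/2$. One has $F_{\lambda_c}\leq0$ on $(0,\omega_0]$. Since $\rho$ is decreasing, $F_{\lambda_c}\leq F_{\lambda_c}(\omega_1)$ on $[\omega_1,+\infty)$. On $(\omega_0,\omega_1)$,
\[
DF_{\lambda_c}=-\rho\,E\cos\psi,\qquad E:=a\tan\psi-D\psi .
\]
Note that
\[
Da\geq-2S_0^2C_0^2,\qquad D\psi\geq S_0C_0,\qquad D^2\psi=\sum_{j=0}^nS_jC_j\cos2\phi_j<D\psi .
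\]
Using also $a\geq1+C_0^2$ and $S_0\leq1$, we get on $(\omega_0,\omega_1)$
\begin{align*}
DE&=Da\,\tan\psi+a(1+\tan^2\psi)D\psi-D^2\psi\\
&>S_0C_0\big(C_0^2+\tan^2\psi-2S_0C_0\tan\psi\big)\geq S_0C_0(C_0-\tan\psi)^2\geq0 .
\end{align*}
At $\omega_c$ one has $\psi=\phi_0\in(0,\pi/2)$ and, by \eqref{eq:lambdac},
\[
E(\omega_c)=\Big(1+\sum_{j=1}^nS_j^2\Big)\frac{\omega_c}{\lambda_c}-\sum_{j=1}^nS_jC_j=0 .
\]
Therefore $\omega_c$ is the unique global maximizer of $F_{\lambda_c}$ on $(0,+\infty)$, and $F_{\lambda_c}''(\omega_c)<0$. In particular $\Gamma(\lambda_c)=F_{\lambda_c}(\omega_c)=1/\alpha_c$.

\textbf{$\bullet$ Upper bound of $\lambda_c$.} At $\omega_c$, with sums and products over $1\leq j\leq n$,
\[
\frac{\lambda_c}{\alpha_c}=\frac{\big(1+\sum S_j^2\big)\prod C_j}{\sum S_jC_j}\leq\frac{1+\sum S_j^2}{\sum S_j}.
\]
Recall that $\sum\phi_j=\pi/2$. The identity $\sin^2(r+r')-\sin^2r-\sin^2r'=2\sin r\sin r'\cos(r+r')$ gives $\sum S_j^2\leq1$. Since $n\geq2$, one has $S_j>2\phi_j/\pi$, and so $\sum S_j>1$. Hence $\lambda_c<2\alpha_c$.

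\textbf{$\bullet$ Proof of \eqref{eq:gap}.} One has $F_\lambda=F_0-\lambda R$, where $R(\omega):=|G(i\omega)|\cos\phi(\omega)/\omega^2$ satisfies $R'(\omega_c)<0$. For large $\kappa$, let $\lambda_\kappa:=F_0'(\omega_\kappa)/R'(\omega_\kappa)$. Then $F_{\lambda_\kappa}'(\omega_\kappa)=0$ and $\lambda_\kappa\to\lambda_c$. It suffices to prove \eqref{eq:gap} for $\omega\geq0$, and we do so on four regions which do not depend on $\kappa$.

On a small neighborhood of $\omega_c$, $F_{\lambda_\kappa}''$ is bounded from above by a negative constant, and we use Taylor's formula at $\omega_\kappa$. Near $\omega=0$, the left-hand side of \eqref{eq:gap} is at least $\lambda_c/2$. For large $\omega$, it is at least $\omega^2/(2\alpha_c)$, because $F_\lambda\to0$ at infinity uniformly for bounded $\lambda$. On the remaining compact set, it converges uniformly as $\kappa\to+\infty$ to $\omega^2(1/\alpha_c-F_{\lambda_c})$, which is positive there. This concludes the proof of Lemma~\ref{lem:mult}.\hfill\qedsymbol

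\section{Proof of Theorem~\ref{th:counter}}\label{app:hopf}

We fix a large $\kappa$ and take $\beta$ as the bifurcation parameter, with $\alpha=\kappa/\beta$. By \eqref{eq:alphapm}, $\alpha=\alpha_+$ corresponds to $\beta=\alpha_-$. By Theorem~\ref{th:local}~(ii), $X^*$ is locally exponentially stable for $\beta<\alpha_-$. At $\beta=\alpha_-$ the simple eigenvalues $\pm i\omega_\kappa$ cross the imaginary axis transversally, and there is no other imaginary eigenvalue.

Under these conditions, the Hopf bifurcation theorem \cite[Chapter~1]{HKW} provides a smooth family of nonconstant periodic solutions, indexed by a small amplitude $\varepsilon>0$, with frequency $\omega(\varepsilon)\to\omega_\kappa$ and parameter $\beta(\varepsilon)\to\alpha_-$. They are equal to $X^*$, plus $\varepsilon$ times a nonzero periodic solution of the linearized system, plus $O(\varepsilon^2)$. In particular they are positive. It suffices to prove that $\beta(\varepsilon)<\alpha_-$ for small $\varepsilon$.

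Let $\tilde v:=v-1$, and denote by $w_j$ and $\tilde v_j$ the coefficients of $e^{ij\omega t}$ in $w$ and $\tilde v$. The critical eigenvector has a nonzero $u$-component, so we can normalize the family by $w_1=\varepsilon$. One has $w_0=0$ by \eqref{eq:means}. The equation $\dot u/\alpha-\dot v/\beta=1-y$ gives, for $j\neq0$,
\[
\tilde v_j=N_jw_j,\qquad N_j:=\frac\beta\alpha+\frac{\beta G(ij\omega)}{ij\omega}.
\]
The equation for $u$ reads $\dot w/\alpha+w+\tilde v=-w\tilde v$. Hence $\tilde v_0=-(w\tilde v)_0$ and, for $j\neq0$,
\begin{equation}\label{eq:fourier}
\Delta_jw_j=-(w\tilde v)_j,\qquad\Delta_j:=1+\frac{ij\omega}\alpha+N_j=1+\frac{\beta G(ij\omega)}{ij\omega}+\frac{\beta(\beta+ij\omega)}{\kappa}.
\end{equation}
Note that $\Delta_j=\Pi_{\alpha+\beta}(ij\omega)/(ij\omega\alpha)$. So, at the bifurcation point, $\Delta_1=0$, $\Delta_2=:d\neq0$, and
\[
N_1=-(1+\iota),\qquad N_2=d-1-2\iota,\qquad\text{where }\iota:=i\omega_\kappa/\alpha_+ .
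\]
The equations for the modes $0$ and $2$ give
\[
\tilde v_0=2\varepsilon^2+O(\varepsilon^3),\qquad w_2=\frac{1+\iota}{d}\,\varepsilon^2+O(\varepsilon^3).
\]
The modes other than $\pm1$ are $O(\varepsilon^2)$ in $\ell^2$, so that $(w\tilde v)_1=w_1\tilde v_0+w_2\tilde v_{-1}+w_{-1}\tilde v_2+O(\varepsilon^4)$. The equation for the mode $1$ becomes
\begin{equation}\label{eq:bif}
\Delta_1\big(\omega(\varepsilon),\beta(\varepsilon)\big)=-\ell\,\varepsilon^2+O(\varepsilon^3),\qquad\ell:=2+(1+\iota)\Big(1-\frac{2+\iota}{d}\Big).
\end{equation}

We now compute the limits of the coefficients as $\kappa\to+\infty$. Let $g:=\sqrt{\gamma_1\gamma_2}/(\gamma_1+\gamma_2)=\omega_c/\alpha_c$. The bifurcation point $(\omega_\kappa,\alpha_-)$ tends to $(\omega_c,\alpha_c)$, and $\iota\to0$. Using $G(i\omega_c)=-ig$ and $G(2i\omega_c)=1/(-3+2i/g)$, we get at the bifurcation point
\[
\beta\,\partial_\beta\Delta_1\to-1,\qquad\omega\,\partial_\omega\Delta_1\to2(1+ig),\qquad d\to\frac{3+6ig}{4+6ig},
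\]
and so
\[
\ell\to\ell_\infty:=\frac{1+12g^2+4ig}{3(1+4g^2)} .
\]
In particular, for large $\kappa$, the differential of $(\omega,\beta)\in\RR^2\mapsto\Delta_1\in\mathbb C$ is invertible at this point. By \eqref{eq:bif},
\[
\omega(\varepsilon)=\omega_\kappa\big(1+W_\kappa\varepsilon^2+O(\varepsilon^3)\big),\qquad\beta(\varepsilon)=\alpha_-\big(1+B_\kappa\varepsilon^2+O(\varepsilon^3)\big),
\]
where $(W_\kappa,B_\kappa)$ converges, as $\kappa\to+\infty$, to the real solution $(W,B)$ of $2(1+ig)W-B=-\ell_\infty$. This gives
\[
B=\re\ell_\infty-\frac{\im\ell_\infty}{g}=\frac{4g^2-1}{4g^2+1}=-\frac{(\gamma_1-\gamma_2)^2}{\gamma_1^2+6\gamma_1\gamma_2+\gamma_2^2}<0 .
\]
Hence $B_\kappa<0$ for large $\kappa$. For such a $\kappa$, the values $\beta(\varepsilon)$ cover an interval to the left of $\alpha_-$, which corresponds to an interval $\alpha_+<\alpha<\alpha_++\delta$. This concludes the proof of Theorem~\ref{th:counter}.\hfill\qedsymbol

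\begin{thebibliography}{99}

\bibitem{ABC1} K. Agbo Bidi, L. Almeida and J.-M. Coron. Feedback stabilization for a spatial-dependent Sterile Insect Technique model with Allee effect. arXiv:2502.03898, 2025.

\bibitem{ABC2} K. Agbo Bidi, L. Almeida and J.-M. Coron. Global stabilization of a Sterile Insect Technique model by feedback laws. \emph{J. Optim. Theory Appl.}, 2025.

\bibitem{Agrawal} D. K. Agrawal, R. Marshall, M. A. Al-Radhawi, V. Noireaux and E. D. Sontag. Some remarks on robust gene regulation in a biomolecular integral controller. In \emph{Proc. IEEE Conference on Decision and Control}, 2820--2825, 2019.

\bibitem{Aoki} S. K. Aoki, G. Lillacci, A. Gupta, A. Baumschlager, D. Schweingruber and M. Khammash. A universal biomolecular integral feedback controller for robust perfect adaptation. \emph{Nature}, 570:533--537, 2019.

\bibitem{BC} S. Bernard and F. Crauste. Optimal linear stability condition for scalar differential equations with distributed delay. \emph{Discrete Contin. Dyn. Syst. Ser. B}, 20:1855--1876, 2015.

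\bibitem{Briat} C. Briat. A biology-inspired approach to the positive integral control of positive systems: the antithetic, exponential, and logistic integral controllers. \emph{SIAM J. Appl. Dyn. Syst.}, 19:619--664, 2020.

\bibitem{BGK} C. Briat, A. Gupta and M. Khammash. Antithetic integral feedback ensures robust perfect adaptation in noisy biomolecular networks. \emph{Cell Systems}, 2:15--26, 2016.

\bibitem{Carr} J. Carr. \emph{Applications of Centre Manifold Theory}. Springer, 1981.

\bibitem{Csiszar} I. Csisz\'ar. Information-type measures of difference of probability distributions and indirect observations. \emph{Studia Sci. Math. Hungar.}, 2:299--318, 1967.

\bibitem{FLR} T. Fliegner, H. Logemann and E. P. Ryan. Low-gain integral control of continuous-time linear systems subject to input and output nonlinearities. \emph{Automatica}, 39:455--462, 2003.

\bibitem{HKW} B. D. Hassard, N. D. Kazarinoff and Y.-H. Wan. \emph{Theory and Applications of Hopf Bifurcation}. Cambridge University Press, 1981.

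\bibitem{Jongeneel} W. Jongeneel. First-order plants are globally asymptotically stable under antithetic feedback. arXiv:2610.06608, 2026.

\bibitem{MWS} M. Margaliot, C. Wu and E. D. Sontag. Compact attractors of an antithetic integral feedback system have a simple structure. In \emph{Proc. IEEE Conference on Decision and Control}, 2880--2885, 2025.

\bibitem{Olsman} N. Olsman, A.-A. Baetica, F. Xiao, Y. P. Leong, R. M. Murray and J. C. Doyle. Hard limits and performance tradeoffs in a class of antithetic integral feedback networks. \emph{Cell Systems}, 9:49--63, 2019.

\bibitem{OF} N. Olsman and F. Forni. Antithetic integral feedback for the robust control of monostable and oscillatory biomolecular circuits. \emph{IFAC-PapersOnLine}, 53:16826--16833, 2020.

\bibitem{Popov} V. M. Popov. Absolute stability of nonlinear systems of automatic control. \emph{Automation and Remote Control}, 22:857--875, 1961.

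\bibitem{WOS} M. K. Wafi, A. C. B. de Oliveira and E. D. Sontag. Boundedness of solutions in feedback systems with antithetic controllers. arXiv:2604.27290, 2026.

\end{thebibliography}

\end{document}
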